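\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\def\eps{\varepsilon}

\title{An exact edge-coloured Hajnal--Szemer\'edi theorem\\ for large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hajnal--Szemer\'edi theorem gives the exact minimum degree that forces a graph to be partitioned into copies of~$K_r$.
We prove an exact counterpart for edge-coloured graphs when $r$ is large.
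Let $n$ be a large multiple of~$r$, and let $G$ be an edge-coloured graph on $n$ vertices in which every vertex sees at least $((2r-4)n-r+3)/(2r-3)$ colours.
We show that $V(G)$ can be partitioned into rainbow copies of~$K_r$.
The bound is best possible for every such~$n$, and the extremal example disproves a conjecture of Lo and Williams for all $r\ge4$.
We also improve their upper bound for every $r\ge4$.
\end{abstract}

\section{Introduction}

The theorems of Corr\'adi and Hajnal~\cite{CH} (for $r=3$) and of Hajnal and Szemer\'edi~\cite{HS} say that if $r$ divides~$n$, then the vertices of any $n$-vertex graph with minimum degree at least $(1-1/r)n$ can be covered by disjoint copies of~$K_r$.
This paper concerns the corresponding problem for edge-coloured graphs.

An edge-coloured graph is \emph{rainbow} if no colour is used twice, and \emph{properly coloured} if no colour is used twice at a vertex.
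We write $d^c(v)$ for the number of colours used at a vertex~$v$.
The least value of $d^c(v)$ in~$G$ is the \emph{minimum colour degree}~$\delta^c(G)$.
Li~\cite{Li} showed that $\delta^c(G)>n/2$ forces a rainbow triangle in an $n$-vertex edge-coloured graph~$G$.
For large~$n$, Czygrinow, Molla and Nagle~\cite{CMN} showed that $\delta^c(G)>(1-\frac1{r-1})n$ forces a rainbow~$K_r$.

A \emph{rainbow-$K_r$-tiling} consists of vertex-disjoint rainbow copies of~$K_r$, where different copies may share colours.
It is \emph{perfect} if it covers every vertex.
Lo and Williams proved the following.

\begin{theorem}[Lo and Williams~\cite{LW}]\label{thm:LW}
Let $r\ge3$ and $\eps>0$, and let $n$ be a sufficiently large multiple of~$r$.
An edge-coloured graph $G$ on $n$ vertices has a perfect rainbow-$K_r$-tiling whenever $\delta^c(G)\ge(\delta_r+\eps)n$, where $\delta_3=5/6$, $\delta_4=(2+\sqrt{13/2})/5\approx0.9099$ and $\delta_r=1-\frac1{(2r-3)r}$ for $r\ge5$.
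\end{theorem}

They also gave a construction, and conjectured that it is optimal.

\begin{conjecture}[Lo and Williams~\cite{LW}]\label{conj:LW}
If $n$ is a sufficiently large multiple of~$r$, then $\delta^c(G)\ge(1-\frac{r-1}{r^2-2})n$ forces a perfect rainbow-$K_r$-tiling in an $n$-vertex edge-coloured graph~$G$.
\end{conjecture}

Since $\frac1{2r-3}<\frac{r-1}{r^2-2}$ for $r\ge4$, the next proposition disproves this conjecture for all $r\ge4$.

\begin{proposition}\label{prop:lower}
For all $n\ge r\ge3$, there is an edge-coloured graph $G$ on $n$ vertices with
$\delta^c(G)=\big\lceil\frac{(2r-4)n-r+3}{2r-3}\big\rceil-1$
in which some vertex lies in no properly coloured~$K_r$.
\end{proposition}

Our main result is that, for large~$r$, one more colour at each vertex already gives a perfect tiling.

\begin{theorem}\label{thm:main}
There is $r_0$ such that for every $r\ge r_0$ there is $n_0$ with the following property.
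Every edge-coloured graph $G$ on $n\ge n_0$ vertices with $r\mid n$ and
\begin{equation}\label{eq:exact}
\delta^c(G)\ge\frac{(2r-4)n-r+3}{2r-3}
\end{equation}
contains a perfect rainbow-$K_r$-tiling.
\end{theorem}

So for these $r$ and $n$ the threshold is determined exactly, and it is the same for rainbow and for properly coloured copies of~$K_r$.
The proof also shows that a smaller colour degree suffices once vertices like the uncovered one in Proposition~\ref{prop:lower} are excluded.

\begin{theorem}\label{thm:nohub}
There is an absolute constant $\gamma>0$ such that the following holds for all sufficiently large~$r$ and all sufficiently large multiples $n$ of~$r$.
Let $G$ be an edge-coloured graph on $n$ vertices with $\delta^c(G)\ge(1-\frac1{(2-\gamma)r})n$.
Suppose that every vertex $v$ has at least $n/10$ neighbours $u$ such that the colour of $uv$ is used only once at~$u$.
Then $G$ contains a perfect rainbow-$K_r$-tiling.
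\end{theorem}

Our value of $r_0$ is very large, and we do not determine the threshold for $r<r_0$.
We do, however, improve Theorem~\ref{thm:LW} for every $r\ge4$, replacing its quadratic denominator by a linear one.
Put $\nu_4=10$ and $\nu_r=4r-2$ for $r\ge5$.

\begin{theorem}\label{thm:all}
Let $r\ge4$ and $\eps>0$, and let $n$ be a sufficiently large multiple of~$r$.
Every edge-coloured graph $G$ on $n$ vertices with $\delta^c(G)\ge(1-1/\nu_r+\eps)n$ contains a perfect rainbow-$K_r$-tiling.
\end{theorem}

\subsection{Organisation of the paper and proof sketch of Theorem~\ref{thm:main}}

Section~\ref{sec:notation} contains notation and the proof of Proposition~\ref{prop:lower}.
Like Lo and Williams~\cite{LW}, we combine the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} with a fractional problem on digraphs.
The absorption tools are in Section~\ref{sec:absorb}.

In Section~\ref{sec:convert} we record the missing edges and repeated colours of $G$ in a digraph~$F$.
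Its out-degrees are small, but its in-degrees are unrestricted.
Rainbow cliques essentially correspond to sets in which $F$ has no $2$-cycle and has out-degrees at most one.
The difficult vertices are those with in-degree close to~$n$, which we call hubs.
Each hub uses up one unit of the out-degree of most vertices, so the rest of $F$ becomes sparser as the number of hubs grows.
If there are few hubs, this lets us cover them greedily under the exact bound~\eqref{eq:exact}.
If there are many, it gives us room to spare.

Sections~\ref{sec:good} and~\ref{sec:almost} solve the fractional problem.
By Farkas' lemma, we are given vertex weights with sum zero and must find a suitable set of at least $r$ vertices with non-positive weight.
We choose its lightest vertices by a quadratic programme that penalises common in-neighbours, and we choose the others at random.
Theorems~\ref{thm:main}--\ref{thm:all} are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} discusses the remaining cases.

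\section{Notation and extremal construction}\label{sec:notation}

The colour of an edge $e$ is~$c(e)$.
Digraphs have no loops or repeated arcs, but may have $2$-cycles.
We write $d^+(u,X)=|N^+(u)\cap X|$ and $N^+(Q)=\bigcup_{v\in Q}N^+(v)$.
A digraph is \emph{$\Delta$-bounded} if all its out-degrees are at most $\Delta-1$.
A vertex set is \emph{good} if it spans no $2$-cycle and each of its vertices has at most one out-neighbour in it.
It is \emph{independent} if it spans no arc.

For a function $g$ on a set~$S$, let $g(S)=\sum_{v\in S}g(v)$.
When $\Delta$ has been specified, we measure sets in units of $\Delta$ and write
\[
\|S\|=|S|/\Delta\qquad\text{and}\qquad\int_Sg=g(S)/\Delta .
\]
We put $x_+=\max\{x,0\}$.
Constants in a hierarchy such as $\alpha\ll\beta$ are positive and are chosen from right to left.
Rounding is ignored where it is immaterial.

\subsection{Lower bound construction}

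We attach a vertex to a union of tournaments, coloured as in an example of Czygrinow, Molla and Nagle~\cite{CMN}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $q=\lfloor\frac{n-r}{2r-3}\rfloor+1$.
The required colour degree is $n-1-q$, and $n-1-q\le(r-2)(2q+1)$.
Take a vertex~$v$, a set $A$ of $q$ further vertices, and a set $B$ of the remaining $n-1-q$ vertices.
Split $B$ into $r-2$ parts of size at most $2q+1$, and put a tournament with out-degrees at most $q$ on each part.
Let $G$ contain all edges except those between $v$ and~$A$.
For each $u\in B$, use colour $u$ on the edge $uv$ and on the edges from $u$ to its out-neighbours.
Give every other edge its own new colour.

Then $d^c(v)=n-1-q$, and every other colour degree is at least as large.
Any $K_r$ containing $v$ contains an arc $uu'$ of one of the tournaments, and $c(uu')=c(uv)$.
\end{proof}

\section{Absorption lemma}\label{sec:absorb}

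Let $u,v$ be distinct vertices of an $n$-vertex edge-coloured graph~$G$.
A \emph{$(u,v)$-connector of length~$\ell$} is a set $S$ of $r\ell-1$ other vertices such that $G[S\cup\{u\}]$ and $G[S\cup\{v\}]$ have perfect rainbow-$K_r$-tilings.
We call $G$ \emph{$(\ell,\eta)$-closed} if every pair of vertices has at least $\eta n^{r\ell-1}$ connectors of length~$\ell$.
The following is \cite[Lemma~1.1]{LM}, applied to perfect matchings in the $r$-graph of rainbow copies of~$K_r$.

\begin{lemma}[Lo and Markstr\"om~\cite{LM}]\label{lem:absorb}
Let $1/n\ll\phi\ll\eta,1/\ell,1/r$, and let $G$ be an $(\ell,\eta)$-closed edge-coloured graph on $n$ vertices.
Then there is $A\subseteq V(G)$ with $|A|\le\eta n$ and $r\mid|A|$ such that $G[A\cup U]$ has a perfect rainbow-$K_r$-tiling for every $U\subseteq V(G)\setminus A$ with $|U|\le\phi n$ and $r\mid|U|$.
\end{lemma}

\begin{proposition}\label{prop:closed}
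Let $1/n\ll\eta\ll\alpha,1/r$.
Let $G$ be an edge-coloured graph on $n$ vertices, and let $H,Z\subseteq V(G)$ with $|Z|\ge n/3$.
Suppose that all distinct $v\notin H$ and $z\in Z$ have at least $\alpha n^{r-1}$ connectors of length~$1$.
Suppose also that every vertex forms a rainbow $K_r$ with at least $\alpha n^{r-1}$ of the $(r-1)$-subsets of $V(G)\setminus H$.
Then $G$ is $(2r-1,\eta)$-closed.
\end{proposition}

\begin{proof}
For distinct $v,v'\notin H$, the disjoint union of a vertex $z\in Z$, a $(v,z)$-connector and a $(v',z)$-connector, both of length~$1$, is a $(v,v')$-connector of length~$2$.
Given any distinct $u,u'$, choose disjoint rainbow cliques $uv_1\dots v_{r-1}$ and $u'v'_1\dots v'_{r-1}$ with all $v_i,v_i'\notin H$.
Then choose a $(v_i,v'_i)$-connector of length~$2$ for each~$i$, avoiding all vertices used before.
The chosen vertices other than $u,u'$ form a $(u,u')$-connector of length $2r-1$.
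At each step a positive proportion, depending only on $\alpha$ and~$r$, of all sets of the right size is available.
Each connector arises in a bounded number of ways.
\end{proof}

\section{Edge-coloured graphs to digraphs}\label{sec:convert}

We use the complement of a digraph introduced in~\cite{CMN}.
Let $G$ be an edge-coloured graph on $n$ vertices.
For each vertex~$u$, and each colour used between $1$ and $\sqrt n$ times at~$u$, let $u$ \emph{mark} one of its edges of that colour.
The \emph{conflict digraph} $F$ has vertex set $V(G)$, and has an arc from $u$ to $v\ne u$ unless $uv$ is an edge marked by~$u$.
A \emph{hub} is a vertex with in-degree more than $0.9n$ in~$F$.

\begin{proposition}\label{prop:convert}
The out-degrees of $F$ are at most $n-1-\delta^c(G)+\sqrt n$.
Each vertex lies in $O_r(n^{r-3/2})$ good $r$-sets of $F$ that do not span a rainbow $K_r$ in~$G$.
\end{proposition}

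\begin{proof}
At most $\sqrt n$ colours are used more than $\sqrt n$ times at a vertex, which gives the first statement.

In a good set, every pair is an edge marked by at least one of its ends.
Suppose two of these edges have the same colour.
If they share a vertex~$u$, then $u$ marked one of them, so either edge leaves at most $2\sqrt n$ choices for the third vertex.
If they are disjoint, then either edge leaves at most $n$ choices for the other, since at most $n$ edges of each colour are marked.
To count such $r$-sets containing a given vertex~$v$, choose first an edge of the two that contains~$v$, if there is one.
In both cases we save a factor of order $\sqrt n$ on the trivial bound~$n^{r-1}$.
\end{proof}

\subsection{Covering the hubs}

The next lemma is the only place where we need the exact form of~\eqref{eq:exact}.
It uses the following case of a theorem on colour-critical graphs.

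\begin{theorem}[Simonovits~\cite{Sim}]\label{thm:Sim}
Let $k,t\ge2$ and let $n$ be sufficiently large.
Every $n$-vertex graph with more than $(1-1/k)n^2/2$ edges contains a complete $k$-partite graph with classes of size~$t$, together with an edge inside one class.
\end{theorem}

\begin{lemma}\label{lem:hubs}
Let $1/n\ll\beta\ll1/r\ll1$, and let $G$ be an edge-coloured graph on $n$ vertices satisfying~\eqref{eq:exact}.
If the set $H$ of hubs has size $h\le\beta n$, then $H$ can be covered by $h$ disjoint rainbow copies of~$K_r$.
\end{lemma}

\begin{proof}
We cover the hubs one at a time, using one hub in each clique.
So it suffices to find a rainbow $K_r$ containing a given hub $v$ and avoiding a given set $T\supseteq H\setminus\{v\}$ with $v\notin T$ and $|T|\le r(h-1)$.

Let $q=n-1-\delta^c(G)$, so that \eqref{eq:exact} says $n\ge(2r-3)q+r$.
Choose $W\subseteq N_G(v)\setminus T$ such that the edges from $v$ to $W$ have distinct colours and
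\begin{equation}\label{eq:W}
|W|\ge n-1-q-|T|\ge(r-2)(2q+1)+1-r(h-1).
\end{equation}
In particular $|W|\ge0.99n$.
Let each $u\in W$ \emph{keep} one edge of every colour that it sees in $G'=G[W\cup\{v\}]$, one of these edges being~$uv$.
Let $|W|-q_u$ be the number of edges that $u$ keeps, and let $k_u=d^+_F(u,H\setminus\{v\})$.

We bound the number of colours that $u$ sees in $G$ but not in~$G'$.
If such a colour is used at $u$ only on edges to $N_F^+(u)\cap(H\setminus\{v\})$, then $u$ marked no edge of this colour, so it is used on more than $\sqrt n$ of these $k_u$ edges.
Hence $u$ loses at most $(n-1-|W|-k_u)+k_u/\sqrt n$ colours, and so
\[
q_u\le q-(1-1/\sqrt n)k_u .
\]
Every hub has at least $0.89|W|$ in-neighbours in~$W$.
Thus the average $\bar q$ of the $q_u$ is at most $q-0.8(h-1)$.
Since $1.6(r-2)\ge r$, it follows from~\eqref{eq:W} that $|W|>(r-2)(2\bar q+1)$.

Let $\Gamma$ be the graph on $W$ formed by the edges kept by both ends.
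Then
\[
e(\Gamma)\ge\binom{|W|}2-\bar q\,|W|>\Big(1-\frac1{r-2}\Big)\frac{|W|^2}2 .
\]
Moreover, $\Gamma$ together with all edges from $v$ to $W$ is properly coloured.
By Theorem~\ref{thm:Sim}, $\Gamma$ contains a complete $(r-2)$-partite graph with classes of size $r^3$ and an edge $uu'$ inside one class.
The triangle $vuu'$ is rainbow.
We extend it by one vertex from each of the other classes in turn.
When the current rainbow clique has $j<r$ vertices, at most $j\binom j2<r^3$ vertices of the next class are joined to it by one of its colours.
Any other vertex of that class extends it to a larger rainbow clique.
\end{proof}

\section{Good sets in digraphs}\label{sec:good}

Throughout this section $F$ is a digraph.
Given $W\subseteq V(F)$ and $k\colon W\to\{0,1\}$, a good set $I\subseteq W$ is \emph{$k$-good} if no $u\in I$ with $k(u)=1$ has an out-neighbour in~$I$.
For a good set $Q$ disjoint from~$W$, put
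\[
k_Q(u)=d^+(u,Q)\qquad\text{and}\qquad W_Q=\{u\in W\setminus N^+(Q):k_Q(u)\le1\}.
\]
If $I\subseteq W_Q$ is $k_Q$-good, then $Q\cup I$ is good.
We also put $b_X(u)=d^+(u,X)/\Delta$.
If $F$ is $\Delta$-bounded and $X\cap W=\emptyset$, then $d^+(u,W)\le(1-b_X(u))\Delta-1$.

\subsection{A quadratic programme}

The following lemma combines the method of Motzkin and Straus~\cite{MS} with an exchange argument in the style of Lov\'asz~\cite{Lov}.
Weighting each arc by its tail is familiar from majority colourings~\cite{GKP,KS}.

\begin{lemma}\label{lem:quad}
Let $V=V(F)$, $h\colon V\to(0,\infty)$ and $x\ge0$.
Let $M$ be a symmetric matrix indexed by~$V$, with zero diagonal, such that
$M_{uv}\ge\frac12\big(h(u)\mathbf 1_{uv\in E(F)}+h(v)\mathbf 1_{vu\in E(F)}\big)$.
Then there is a good set $K$ such that $\sum_{u\in K}M_{uv}<h(v)$ for all $v\in K$, and
\[
h(K)\ge(2x-x^2)h(V)-x^2\sum_{(u,v)\in V^2}M_{uv}.
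\]
\end{lemma}

\begin{proof}
Let $B=M+\operatorname{diag}(h)$.
The function $\Phi(y)=2h\cdot y-y\cdot By$ attains its maximum over non-negative vectors at some~$y$, with support~$S$, say.
Then $(By)_v=h(v)$ for $v\in S$, and so $\Phi(y)=h\cdot y$.

Let $K$ be a smallest subset of $S$ maximising $h(K)-\sum_{\{u,v\}\subseteq K}M_{uv}$.
For $v\in S$, the sum $\sum_{u\in K}M_{uv}$ is less than $h(v)$ if $v\in K$, and is at least $h(v)$ otherwise.
The first fact shows that no vertex of $K$ has two out-neighbours in~$K$.
It also rules out a $2$-cycle, by considering the end with the smaller value of~$h$.
So $K$ is good.
The second fact and the diagonal of $B$ give $(B\mathbf 1_K)_v\ge h(v)$ for all $v\in S$.
Hence $h(K)=\mathbf 1_K\cdot By\ge h\cdot y\ge\Phi(x\mathbf 1_V)$, as required.
\end{proof}

Part~\ref{it:good} below also follows from a multigraph Tur\'an theorem of Czygrinow, DeBiasio, Molla and Treglown~\cite{CDMT}.

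\begin{corollary}\label{cor:turan}
Let $F$ be $\Delta$-bounded, let $X,W\subseteq V(F)$ be disjoint and let $k\colon W\to\{0,1\}$.
Then $W$ contains
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:good} a good set of size at least $\|W\|$;
\item\label{it:mixed} a $k$-good set of size at least $\frac14\int_W(3-k)$;
\item\label{it:indep} an independent set of size at least $\frac12\int_W(1+b_X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:quad} to $F[W]$ with $h=1$, letting each arc $uv$ contribute $(1+k(u))/2$ to both $M_{uv}$ and~$M_{vu}$.
We obtain a $k$-good set of size at least
\[
\sum_{u\in W}\big(2x-x^2(1+k(u))(1-b_X(u))\Delta\big).
\]
For~\ref{it:good} take $k=0$ and $x=1/\Delta$.
For~\ref{it:mixed} and~\ref{it:indep} take $x=1/(2\Delta)$, with $k=1$ in~\ref{it:indep}.
\end{proof}

Now give each vertex $v$ of a set $X$ a cost $\lambda(v)\ge0$, and each pair of vertices a cost $\pi(u,v)=\pi(v,u)\ge0$.
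Call $Q\subseteq X$ \emph{cheap} if it is good and $\lambda(Q)+\sum_{\{u,v\}\subseteq Q}\pi(u,v)\le1$.
Put
\[
\Lambda=\int_X\lambda\qquad\text{and}\qquad\Pi=\frac1{\Delta^2}\sum_{(u,v)\in X^2,\ u\ne v}\pi(u,v).
\]
In our applications, the cost of $Q$ measures how much $Q$ obstructs its own extension.

\begin{lemma}\label{lem:cheap}
Let $F$ be $\Delta$-bounded, $X\subseteq V(F)$, $t>0$ and $f\colon X\to(-\infty,t]$.
If $f(Q)\le t$ for every cheap $Q\subseteq X$, then for all $0<\zeta\le1$,
\[
\int_Xf\le\Big(2\Lambda+\frac{1+\zeta^2\Pi}{2\zeta-\zeta^2}\Big)t .
\]
\end{lemma}

\begin{proof}
We may assume that $t=1$.
Apply Lemma~\ref{lem:quad} to the vertices of $X$ on which $h=f-2\lambda$ is positive.
Take $x=\zeta/\Delta$, and let $M_{uv}$ be its least permitted value plus $\pi(u,v)$.
As $F$ is $\Delta$-bounded, we obtain a good set $K$ with
\[
f(K)\ge h(K)\ge(2\zeta-\zeta^2)\Big(\int_Xf-2\Lambda\Big)-\zeta^2\Pi
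\]
and $2\lambda(v)+\sum_{u\in K\setminus\{v\}}\pi(u,v)<f(v)$ for all $v\in K$.
Summing the last inequality over $v\in Q$ shows that every $Q\subseteq K$ with $f(Q)\le2$ is cheap.
If $f(K)>1$, then a minimal $Q\subseteq K$ with $f(Q)>1$ has $f(Q)\le2$, a contradiction.
So $f(K)\le1$, and the lemma follows.
\end{proof}

\subsection{Random good sets}

The next lemma controls the size and the weight of a good set at the same time.

\begin{lemma}\label{lem:random}
Let $1/\Delta,1/\nu\ll\delta,1/D\le1$.
Let $F$ have vertex set $W$ with $\|W\|\le\nu$, and let $k\colon W\to\{0,1\}$ and $b\colon W\to[0,1]$.
Suppose that $d^+(u)\le(1-b(u))\Delta$ and $d^-(u)\le D\Delta$ for all $u\in W$.
Let $p\colon W\to[0,\infty)$ satisfy one of the following:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{it:a} $p\le2e^{-(1+k)(1-b)}$ on $W$;
\item\label{it:b} $p\le(1+x)/2-k\,(x-b)_+$ on $W$, for some constant $0\le x\le1/3$.
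\end{enumerate}
Then for every $g\colon W\to[-1,1]$ there is a $k$-good set $I$ with $|I|\ge\int_Wp-\delta\nu$ and $g(I)\le\int_Wpg+\delta\nu$.
\end{lemma}

\begin{proof}
Call two vertices \emph{twins} if they form a $2$-cycle.
We start from $I=\emptyset$ and perform $j$ rounds with a parameter~$\alpha$, where $j$ and $\alpha$ depend only on~$\delta$.
In each round, every vertex is independently \emph{activated} with probability $\alpha/\Delta$ and receives a uniform label from $[0,1]$.
We then make three changes.
\begin{itemize}
\item Add to $I$ every activated vertex that has no twin in $I$ and no activated twin with a smaller label.
\item Simultaneously delete every $u$ that has more than $1-k(u)$ out-neighbours in the enlarged set.
\item Delete each vertex independently, with a probability fixed in advance. This \emph{thinning} lets us lower each $\mathbb P(u\in I)$ as we wish.
\end{itemize}
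After each round $I$ is $k$-good.
We first arrange that in the end
\begin{equation}\label{eq:marginal}
|\Delta\,\mathbb P(u\in I)-p(u)|\le\delta/2\qquad\text{for all }u\in W.
\end{equation}
Suppose $u$ has $a_2\Delta$ twins and $a_1\Delta$ other out-neighbours, so $a_1+a_2\le1-b(u)$.

In case~\ref{it:a}, perform one round with $\alpha=2$, and condition on $u$ being activated.
The following estimates hold up to errors $O(1/\Delta)$.
The probability that $u$ has no activated twin with a smaller label is $\int_0^1e^{-2a_2s}\,ds\ge e^{-a_2}$.
Independently, none of its other out-neighbours is activated with probability $e^{-2a_1}$, and at most one is activated with probability $e^{-2a_1}(1+2a_1)\ge e^{-a_1}$.
So $u$ survives the first two changes with probability at least $e^{-(1+k(u))(1-b(u))}-O(1/\Delta)$.
Thinning now gives~\eqref{eq:marginal}.

In case~\ref{it:b}, let $\alpha=\delta/8$, $\eta=(1+x)/2\le2/3$ and $p^*=(1-\delta/2)p$.
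Suppose that before some round $p'(v)=\Delta\,\mathbb P(v\in I)$ is at most $p^*(v)$ for all~$v$.
Call $u$ \emph{blocked} if it has a twin in $I$ or more than $1-k(u)$ out-neighbours in~$I$, and let $\sigma$ be the probability of this.
By Markov's inequality,
\[
\sigma+a_1p'(u)\le\Big(1-\frac\delta2\Big)\Big(\eta a_2+\frac{\eta a_1}{2-k(u)}+a_1p(u)\Big)\le1-\frac\delta2 .
\]
The last step uses $3\eta/2\le1$ if $k(u)=0$, and $\eta+p(u)\le1+b(u)$ if $k(u)=1$.
If $u\in I$, then $u$ survives the first two changes unless one of its $a_1\Delta$ non-twin out-neighbours is activated.
If $u\notin I$ is not blocked, then it enters and survives whenever it is activated and none of its out-neighbours is.
So before thinning, the new value of $p'(u)$ is at least
\[
p'(u)(1-\alpha a_1)+\alpha(1-\sigma-1/\Delta-\alpha)\ge p'(u)+\delta^2/32 .
\]
We thin only where this value exceeds~$p^*(u)$, and then down to $p^*(u)$.
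After $j=\lceil32/\delta^2\rceil$ rounds we have $p'=p^*$, which gives~\eqref{eq:marginal}.

It remains to prove concentration.
Call a vertex \emph{active} if it is activated in some round.
Only active vertices play a part in the process.
So resampling all random choices at a vertex $v$ has no effect unless $v$ is active before or after the resampling, an event of probability at most $2j\alpha/\Delta$.
In that event, $I$ changes only at vertices joined to $v$ by an undirected path of length at most $2j$ on which all vertices other than $v$ are active.
The number $Z_v$ of such vertices is independent of the choices at~$v$.
It is dominated by the size of generations $0,\dots,2j$ of a branching process with offspring distribution $\mathrm{Bin}((D+1)\Delta,j\alpha/\Delta)$.
Hence $\mathbb EZ_v^2=O_{\delta,D}(1)$.

The Efron--Stein inequality~\cite{Steele} bounds the variance of a function of independent variables by half the sum of its expected squared changes under resampling one variable.
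So $|I|$ and $g(I)$ both have variance $O_{\delta,D}(\nu)$.
The lemma now follows from~\eqref{eq:marginal} and Chebyshev's inequality.
\end{proof}

\section{Almost rainbow-$K_r$-tilings}\label{sec:almost}

A \emph{perfect fractional $r$-tiling} of a digraph gives non-negative weights to its good $r$-sets so that the sets containing each vertex have total weight~$1$.
To pass from these to rainbow tilings, we average over small random subsets, as in~\cite{AFHRRS,Lang}, and apply the following theorem.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:Kahn}
Let $\alpha\ll\phi,1/r$.
Give the edges of an $r$-graph non-negative weights with sum~$t$.
Suppose that the edges containing any vertex have total weight at most~$1$, and those containing any pair of vertices have total weight at most~$\alpha$.
Then there is a matching with at least $(1-\phi)t$ edges.
\end{theorem}

\begin{lemma}\label{lem:almost}
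Let $1/n\ll1/m\ll\phi,1/r$.
Let $G$ be an edge-coloured graph on $n$ vertices with conflict digraph~$F$, and let $V'\subseteq V(G)$ with $|V'|\ge n/2$.
Suppose that $F[S]$ has a perfect fractional $r$-tiling for all but a $1/m$ proportion of the $m$-sets $S\subseteq V'$.
Then $G[V']$ has a rainbow-$K_r$-tiling missing at most $\phi|V'|$ vertices.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:convert}, all but a $2/m$ proportion of the $m$-sets both have a perfect fractional $r$-tiling and contain only rainbow good $r$-sets.
Add up one such tiling for each of these sets, and divide by $\binom{|V'|-1}{m-1}$.
This weights the rainbow copies of $K_r$ with total at least $(1-2/m)|V'|/r$.
Each vertex receives weight at most~$1$, and each pair at most $(m-1)/(|V'|-1)$.
Apply Theorem~\ref{thm:Kahn} with $\phi/2$ in place of~$\phi$.
\end{proof}

\subsection{Fractional tilings and Farkas' lemma}

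\begin{proposition}\label{prop:farkas}
Let $F$ be a $\Delta$-bounded digraph with no perfect fractional $r$-tiling.
Then there is $w\colon V(F)\to\mathbb R$ with $w(V(F))=0$ such that $w(K)>0$ for every good set $K$ with $|K|\ge r$.
Moreover, at most $(r-1)\Delta$ vertices have $w(v)\le0$.
\end{proposition}

\begin{proof}
Farkas' lemma gives a weighting with negative sum that is non-negative on every good $r$-set.
Add a positive constant to make the sum zero.
Every good $r$-set now has positive weight, and by averaging so does every larger good set.
The last statement follows from Corollary~\ref{cor:turan}\ref{it:good}.
\end{proof}

Whenever we use such a weighting, we list the vertices as $v_1,\dots,v_n$ in non-decreasing order of weight.

\subsection{Perfect fractional $r$-tilings for $r\ge4$}

\begin{lemma}\label{lem:linear}
Let $r\ge4$ and $\Delta\in\mathbb N$.
Every $\Delta$-bounded digraph $F$ on $n\ge\nu_r\Delta+2$ vertices has a perfect fractional $r$-tiling.
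\end{lemma}

\begin{proof}
Suppose not, and take $w$ from Proposition~\ref{prop:farkas}.

First let $r\ge5$.
Let $X=\{v:w(v)\le0\}$, and let $W$ consist of the next $(2r-2)\Delta+1$ vertices.
Put $b=b_X$, $\theta=\max_Ww>0$ and $f=\theta-w$.
Since $f\le\theta$ on $W$ and $f\le0$ after~$W$,
\[
\int_Xf\ge(n/\Delta-\|W\|)\theta>2r\theta .
\]
On $X$ use the costs $\lambda=0$ and $\pi(v,v')=\int_{W\cap N^-(v)\cap N^-(v')}(1+b)\big/\int_Wb$, with $\pi=0$ if the denominator vanishes.
Then $\Pi\le2$, as $(1+b)b^2\le2b$.
If $Q\subseteq X$ is cheap, then $|Q|<r$ and
\[
\int_{W_Q}(1+b)\ge\int_W(1+b)-\int_Wb-2|Q|>2(r-1-|Q|).
\]
By Corollary~\ref{cor:turan}\ref{it:indep}, $Q$ extends to a good $r$-set using vertices of~$W$.
Hence $0<w(Q)+(r-|Q|)\theta=r\theta-f(Q)$.
Singletons are cheap, so Lemma~\ref{lem:cheap} applies with $t=r\theta$ and $\zeta=1/2$.
It gives $\int_Xf\le2r\theta$, a contradiction.

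Now let $r=4$, and write $w_j=w(v_{j\Delta+1})$, so that $w_3>0$.
By Corollary~\ref{cor:turan}\ref{it:indep}, the first $5\Delta+1$ vertices include an independent triple outside $\{v_1\}\cup N^+(v_1)$.
So $w_0+3w_5>0$.

Let $X$ consist of the first $2\Delta$ vertices and $W$ of the next~$6\Delta$, and put $b=b_X$.
The average of $\int_{W\setminus N^-(v)}(1+b)$ over $v\in X$ is $\int_W(1+b)(1-b/2)\ge6$.
Fix $v$ attaining at least the average, and choose $v'\notin\{v\}\cup N^+(v)$ among the first $\Delta+1$ vertices.
The set $W'=W\setminus(N^-(v)\cup N^+(v)\cup N^+(v'))$ has $\int_{W'}(1+b)>2$, so it contains an independent pair.
With $v$ and $v'$ this pair forms a good set, so $w_1+w_2+2w_8>0$.
Therefore $\int_{V(F)}w\ge w_0+w_1+w_2+2w_3+3w_5+2w_8>0$, a contradiction.
\end{proof}

\subsection{Perfect fractional $r$-tilings for large $r$}

The following is our main lemma.
It says that slightly below $n=2r\Delta$, the only obstacle is a small set that is hard to cover.

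\begin{lemma}\label{lem:frac}
There is an absolute constant $0<\gamma_0\le10^{-3}$ such that the following holds for $1/n\ll1/r\ll\gamma_0$.
Let $\Delta=n/((2-\gamma_0)r)$, and let $F$ be a $\Delta$-bounded digraph on a set $V$ of $n$ vertices.
Suppose that
\begin{itemize}
\item[$(*)$] for all disjoint $X,T\subseteq V$ with $1\le|X|\le10^{-4}n/r$ and $|T|\le5r|X|/4$, some good $r$-set meets $X$ and avoids~$T$.
\end{itemize}
Then $F$ has a perfect fractional $r$-tiling.
\end{lemma}

\begin{proof}
Let $\eps=10^{-5}$ and $\nu=n/\Delta$.
Suppose there is no such tiling.
Take $w$ from Proposition~\ref{prop:farkas}, scaled so that $\int_V|w|=1$.
Then $\int_Vw_+=1/2$.

By the pigeonhole principle, there is $\xi\in\{\eps^{3^j}:1\le j\le1/\eps\}$ such that the vertices $v_i$ with $\xi^3n<\min\{i,n+1-i\}\le\xi n$ contribute at most $\eps$ to $\int_V|w|$.
As $\xi$ comes from a fixed finite set, we may assume that $\gamma_0\ll\xi$.
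Let $B$ consist of the first $\xi^3n$ vertices and $T$ of the last~$\xi^3n$.
Since the weights are ordered,
\begin{equation}\label{eq:small}
\int_Y|w|\le\eps\qquad\text{for all }Y\subseteq V\setminus(B\cup T)\text{ with }|Y|\le\xi n/2 .
\end{equation}
Let $W$ be the set of vertices outside $B\cup T$ with in-degree at most $\Delta/\xi^3$.
At most $\xi^3n$ vertices have larger in-degree, so $2r\ge\|W\|\ge(1-4\xi^3)2r$.
Let $x=\xi/2$, let $X_0\subseteq B$ consist of the first $x\Delta$ vertices, and let $X=B\setminus X_0$.
Put
\[
\omega=\int_Ww,\qquad\tau=\int_Tw>0,\qquad R=(1+\xi^3)r .
\]
We will bound $-\int_Xw$ from below and from above.

\begin{claim}\label{clm:lower}
We have $-\int_Xw\ge\omega+\tau/5-2\eps$.
\end{claim}

\begin{proofclaim}
Let $s=\lfloor5r/4\rfloor$, so that $r-1\le4s/5$.
For $i\le|X_0|$, apply $(*)$ to the first $i$ and the last $si$ vertices.
This gives $w(v_i)+(r-1)w(v_{n-si})>0$.
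The weight $w(v_{n-si})$ is positive, and is at most the average weight of the next $s$ vertices.
Sum over~$i$ and use \eqref{eq:small}, noting that $s|X_0|\le\xi n/2$.
We obtain $\int_{X_0}w\ge-\frac45(\tau+\eps)$.
By~\eqref{eq:small} again, $0=\int_Vw\ge\int_{X_0}w+\int_Xw+\omega+\tau-\eps$, and the claim follows.
\end{proofclaim}

For the upper bound, we extend subsets of $B$ into $W$ at random.

\begin{claim}\label{clm:extend}
Let $Q\subseteq B$ be good.
Let $p\colon W_Q\to[0,\infty)$ satisfy \ref{it:a} or~\ref{it:b} of Lemma~\ref{lem:random}, with $k=k_Q$ and $b\in\{b_X,b_{X_0}\}$.
If $\int_{W_Q}p\ge R$, then $-w(Q)\le\int_{W_Q}pw+\eps$.
\end{claim}

\begin{proofclaim}
Since $\|B\|=\|T\|=\xi^3\nu$, we have $|w|\le1/(\xi^3\nu)$ on~$W$.
Apply Lemma~\ref{lem:random} to $F[W_Q]$ with $g=\xi^3\nu w$, $\delta=\eps\xi^3$ and $D=\xi^{-3}$.
We obtain a $k_Q$-good set $I$ with $|I|\ge r$ and $w(I)\le\int_{W_Q}pw+\eps$.
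As $Q\cup I$ is good, $w(Q)+w(I)>0$.
\end{proofclaim}

\begin{claim}\label{clm:single}
Every $v\in X$ satisfies $-w(v)\le\omega/2+2\eps$.
\end{claim}

\begin{proofclaim}
Since $X_0$ precedes~$X$, it suffices to prove the inequality for one $v\in X_0$.
For $v\in X_0$, define $p=(1+x)/2-k_{\{v\}}\,(x-b_{X_0})$ on~$W$.
As $0\le b_{X_0}\le x$, this satisfies~\ref{it:b}, and $|p-1/2|\le x/2$.
If $v$ is chosen uniformly from~$X_0$, then $k_{\{v\}}(u)=1$ with probability $b_{X_0}(u)/x$.
So $\mathbb E\,p(u)\ge1/2+x/4$ for all $u\in W$, and some $v$ has
\[
\int_{W\setminus N^+(v)}p\ge(1/2+x/4)\|W\|-1\ge R .
\]
By~\eqref{eq:small}, $\int_{W\setminus N^+(v)}pw\le(\omega+\eps)/2+x/2\le\omega/2+\eps$.
Now apply Claim~\ref{clm:extend}.
\end{proofclaim}

We next treat larger subsets of~$X$.
From now on $b=b_X$.
Define $\rho=1.51/(3-b)$ on~$W$, so that $0.503\le\rho\le0.755$.
Let $U$ be the shortest initial segment of $W$ with $\int_U\rho\ge R$.
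Then $r<\|U\|\le1.99r$.
Hence $\theta=\max_Uw$ satisfies $0<\theta\le1/\|W\setminus U\|\le200/r$.
Put $h=\theta-w$, $A=\int_Uh$ and $P=-\int_{W\setminus U}h$.
Then $A,P\ge0$ and
\begin{equation}\label{eq:theta}
\|W\|\theta=\omega+A-P .
\end{equation}

Let $\varphi_j=2e^{-(1+j)(1-b)}$ for $j\in\{0,1\}$, and let $\varphi_j=0$ for $j\ge2$.
This is the value of $p$ that \ref{it:a} allows at a vertex with $j$ out-neighbours in~$Q$.
Define further functions on $W$ by
\[
(\psi,\lambda_0,\pi_0)=
\begin{cases}
(2e^{b-1},\ 1/2,\ 0.214)&\text{where }b\le1/2,\\
(2e^{2b-2},\ 0,\ 2e^{2b-2})&\text{where }b>1/2,
\end{cases}
\qquad\kappa=\psi-\rho-0.002 .
\]

\begin{claim}\label{clm:numeric}
At every vertex of $W$ we have $\kappa>0$ and, for all integers $j\ge0$,
\[
\varphi_j\ge\rho\,(1-j/2),\qquad
\varphi_j\ge\psi-\lambda_0j-\pi_0\binom j2,\qquad
4\lambda_0b+\pi_0b^2\le1.74\,\kappa .
\]
\end{claim}

\begin{proofclaim}
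The first inequality follows from $\varphi_0\ge0.73(1+b)$, $\varphi_1\ge0.27(1+2b)$ and $\rho\le0.51(1+b)$.
The second is immediate when $b>1/2$.
When $b\le1/2$, it holds because $\varphi_0-\varphi_1=2z(1-z)\le1/2$ for $z=e^{b-1}$, and $\psi\le1.214$.

For the rest, first let $b\le1/2$.
The tangent at $b=1/2$ gives $\psi\ge1.213(b+1/2)$, and $\rho\le0.604$.
So $\kappa>1.213b$ and $1.74\kappa\ge2.11b\ge2b+0.214b^2$.
Now let $b>1/2$.
Since $\rho+0.002\le1.52/(3-b)$, it suffices to show that
\[
2e^{2b-2}(1.74-b^2)(3-b)\ge1.74\cdot1.52=2.6448 .
\]
The left side is log-concave on $[1/2,1]$ and exceeds $2.7$ at both ends.
\end{proofclaim}

Let $C=\int_U\kappa$, and define costs on $X$ by
\[
\lambda(v)=\frac1{\xi^2r}+\frac1C\int_{U\cap N^-(v)}\lambda_0,
\qquad
\pi(v,v')=\frac1C\int_{U\cap N^-(v)\cap N^-(v')}\pi_0 .
\]
Since $\|X\|\le2\xi^3r$, double counting and Claim~\ref{clm:numeric} give
\begin{equation}\label{eq:cost}
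4\Lambda+\Pi\le8\xi+\frac1C\int_U(4\lambda_0b+\pi_0b^2)\le1.742 .
\end{equation}
For $v\in X$, put
\[
f(v)=-w(v)-\frac12\int_{U\cap N^-(v)}h\rho,
\qquad\text{and let}\qquad
t=\frac{\|W\|\theta}2-\int_Uh\rho+5\eps .
\]

\begin{claim}\label{clm:cheap}
Every cheap $Q\subseteq X$ has $f(Q)<t$.
In particular, taking $Q=\emptyset$, we have $t>0$.
\end{claim}

\begin{proofclaim}
Write $k=k_Q$.
As $Q$ is cheap, $|Q|\le\xi^2r$ and $\int_U\big(\lambda_0k+\pi_0\binom k2\big)\le C$.
So by Claim~\ref{clm:numeric},
\[
\int_U\varphi_k\ge\int_U\psi-C=\int_U\rho+0.002\|U\| .
\]
Since $\|N^+(Q)\|\le\xi^2r$ and $\varphi_k\le2$, it follows that $\int_{U_Q}\varphi_k\ge\int_U\rho$.
Hence there is a function $p$ on $U_Q$ with $\rho\,(1-k/2)\le p\le\varphi_k$ and $\int_{U_Q}p=\int_U\rho\in[R,R+1]$.
Extend $p$ by zero to~$W_Q$.
It satisfies~\ref{it:a}, so Claim~\ref{clm:extend} gives
\[
-w(Q)\le\eps+(R+1)\theta-\int_{U_Q}ph
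\le\eps+(R+1)\theta-\int_Uh\rho\,(1-k/2)+\int_{U\cap N^+(Q)}h .
\]
Here we used that $h\ge0$ on~$U$, and that $1-k/2\le0$ where $k\ge2$.
By~\eqref{eq:small}, the last term is at most $\xi^2r\theta+\eps\le2\eps$.
Also $(R+1)\theta\le\|W\|\theta/2+\eps$.
Thus $f(Q)=-w(Q)-\frac12\int_Uh\rho k\le t-\eps$.
\end{proofclaim}

Let $X_1=\{v\in X:\lambda(v)>1\}$ and $\mu=1.996-\|X_1\|$.
By~\eqref{eq:cost}, $\|X_1\|\le\Lambda<0.44$, so $3/2\le\mu\le2$.
Singletons in $X\setminus X_1$ are cheap, so $f\le t$ on that set.
Apply Lemma~\ref{lem:cheap} to $X\setminus X_1$ with $\zeta=2/3$.
Together with~\eqref{eq:cost}, it gives
\[
\int_{X\setminus X_1}f\le\Big(2(\Lambda-\|X_1\|)+\frac98+\frac\Pi2\Big)t\le\mu t .
\]
On $X_1$ we use Claim~\ref{clm:single} instead.
By~\eqref{eq:theta},
\begin{align*}
-\int_Xw&\le\|X_1\|\Big(\frac\omega2+2\eps\Big)+\mu t+\frac12\int_Uh\rho b\\
&\le0.998\,\omega+\frac\mu2(A-P)-\int_Uh\rho\Big(\mu-\frac b2\Big)+11\eps\\
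&\le0.998\,\omega-0.005A+11\eps .
\end{align*}
The last step uses $\rho(\mu-b/2)\ge\rho\mu(1-b/3)=1.51\mu/3\ge\mu/2+0.005$.
Comparing with Claim~\ref{clm:lower}, we obtain $0.002(\omega+A+\tau)\le13\eps$, that is, $\omega+A+\tau\le0.065$.

On the other hand, $\int_Ww_+\le\|W\|\theta+P=\omega+A$ and $\int_Bw_+\le\|B\|\theta\le\eps$.
The vertices outside $B\cup W\cup T$ contribute at most $\eps$ to $\int_Vw_+$, by~\eqref{eq:small}.
So $1/2=\int_Vw_+\le\omega+A+\tau+2\eps<0.07$, a contradiction.
\end{proof}

We now give degree conditions that imply $(*)$ and pass to random subsets.
Let $F$ be a digraph on $n$ vertices and let $H\subseteq V(F)$.
Call $(F,H)$ \emph{tame} if there is $\Delta$ such that
\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T1} $F$ is $\Delta$-bounded and $n\ge(2-\gamma_0)r\Delta$;
\item\label{T2} $d^-(v)\ge0.8n$ for $v\in H$, and $d^-(v)\le0.95n$ for $v\notin H$;
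\item\label{T3} either $H=\emptyset$ or $n+|H|\ge(2r-3)\Delta$.
\end{enumerate}

\begin{lemma}\label{lem:tame}
Let $1/n\ll1/r\ll\gamma_0$, and let $(F,H)$ be tame with $|V(F)|=n$.
Let $T\subseteq V(F)$ with $|T|\le10^{-3}n$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:hub} If $v\in H$ and $|T|\le5r|H|/4$, then there is an $(r-1)$-set $I$ disjoint from $H\cup T$ such that $I\cup\{v\}$ is good.
\item\label{it:pair} If $|N^-(v)\cup N^-(v')|\le0.96n$, where possibly $v=v'$, then there is an $(r-1)$-set $I$ disjoint from $H\cup T\cup\{v,v'\}$ such that $I\cup\{v\}$ and $I\cup\{v'\}$ are good.
\item\label{it:tile} $F$ has a perfect fractional $r$-tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting arcs gives $|H|\le5\Delta/4$.
For~\ref{it:hub}, let $W=V(F)\setminus(H\cup T\cup N^+(v))$.
Then $|W|\ge0.99n$, so each vertex of $H$ has at least $0.79n$ in-neighbours in~$W$.
Thus $\int_Wb_H\ge1.5r\|H\|$.
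By~\ref{T3}, $\|W\|\ge2r-4-(5r/4+2)\|H\|$.
Hence $\frac12\int_W(1+b_H)>r-2$, and Corollary~\ref{cor:turan}\ref{it:indep} gives~$I$.

For~\ref{it:pair}, let $W=V(F)\setminus(H\cup T\cup\{v,v'\}\cup N^+(v)\cup N^+(v'))$, so that $|W|\ge0.99n$.
Let $k$ be the indicator function of $N^-(v)\cup N^-(v')$.
By Corollary~\ref{cor:turan}\ref{it:mixed}, $W$ contains a $k$-good set of size at least $(3\cdot0.99-0.96)n/(4\Delta)\ge r$.
Any $r-1$ of its vertices form a suitable~$I$.

For~\ref{it:tile}, we check $(*)$ and apply Lemma~\ref{lem:frac}.
If $X\subseteq H$, use~\ref{it:hub}.
Otherwise use~\ref{it:pair} with $v=v'\in X\setminus H$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:nohub} and~\ref{thm:all}}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:nohub}]
Let $\gamma=\gamma_0/2$ and
\[
1/n\ll1/s'\ll\phi\ll\eta\ll1/s\ll\beta\ll1/r\ll\gamma .
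\]
Let $G$ satisfy the hypotheses of either theorem, and let $F$ be its conflict digraph.
By Proposition~\ref{prop:convert}, the out-degrees of $F$ are at most $n/((2-\gamma)r)+\sqrt n$.
In Theorem~\ref{thm:main} they are at most $n/(2r-3)+\sqrt n$, and in Theorem~\ref{thm:nohub} there are no hubs.

If there are at most $\beta n$ hubs, cover them (if there are any) using Lemma~\ref{lem:hubs}.
Let $V_1$ be the set of vertices not used, and put $H=\emptyset$.
If there are more than $\beta n$ hubs, let $V_1=V(G)$ and let $H$ be the set of hubs.
In both cases $|V_1|\ge(1-r\beta)n$ and $r\mid|V_1|$, and it remains to tile $G[V_1]$.

\begin{claim}\label{clm:sample}
Let $m\in\{s,s'\}$, and let $Y\subseteq V'\subseteq V_1$ with $|Y|\le2$ and $|V_1\setminus V'|\le\eta n$.
Let $S$ be a uniformly random $m$-subset of $V'$ containing~$Y$.
With probability at least $1-1/m$, the pair $(F[S],H\cap S)$ is tame and every $v\in S$ satisfies $|d^-_{F[S]}(v)/m-d^-_F(v)/n|\le0.01$.
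\end{claim}

\begin{proofclaim}
Consider the set $H$ and the sets $N^+(v)$ and $N^-(v)$ for $v\in S$.
By Hoeffding's inequality and a union bound, with probability at least $1-1/m$ the density of each of them in $S$ is within $\beta^2$ of its density in~$V'$.
Since $|V'|\ge(1-2r\beta)n$, this gives the in-degree estimate, and hence~\ref{T2}.

If $H=\emptyset$, then \ref{T1} holds with $\Delta=m/((2-\gamma_0)r)$.
Otherwise we are proving Theorem~\ref{thm:main}, and $|V'|\ge(1-\eta)n$.
Then \ref{T1} holds with $\Delta=(\frac1{2r-3}+2\beta^2)m$.
Moreover $|H\cap S|\ge\beta m/2\ge(2r-3)\Delta-m$, which is~\ref{T3}.
\end{proofclaim}

Let $Z$ be the set of vertices of $V_1$ with in-degree at most $2n/r$ in~$F$.
Counting arcs gives $|Z|\ge n/3$.
Take distinct $v\in V_1\setminus H$ and $z\in Z$, and apply Claim~\ref{clm:sample} with $V'=V_1$, $Y=\{v,z\}$ and $m=s$.
As $v$ is not a hub, Lemma~\ref{lem:tame}\ref{it:pair} applies.
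So with probability at least $1/2$, the set $S\setminus Y$ contains an $(r-1)$-set $I$ such that $I\cup\{v\}$ and $I\cup\{z\}$ are good.
A fixed $(r-1)$-set lies in $S\setminus Y$ with probability at most $(2s/n)^{r-1}$.
Hence there are at least $\frac12(n/2s)^{r-1}$ such sets~$I$.
By Proposition~\ref{prop:convert}, at least half of them are $(v,z)$-connectors of length~$1$.

Now take any $u\in V_1$, and argue in the same way with $Y=\{u\}$.
Use Lemma~\ref{lem:tame}\ref{it:hub} if $u\in H$, and Lemma~\ref{lem:tame}\ref{it:pair} otherwise.
We find that $u$ forms a rainbow $K_r$ with at least $\frac14(n/2s)^{r-1}$ of the $(r-1)$-subsets of $V_1\setminus H$.
By Proposition~\ref{prop:closed}, $G[V_1]$ is $(2r-1,\eta)$-closed.

Let $A\subseteq V_1$ be given by Lemma~\ref{lem:absorb}, and let $V'=V_1\setminus A$.
By Claim~\ref{clm:sample} with $Y=\emptyset$ and $m=s'$, together with Lemma~\ref{lem:tame}\ref{it:tile}, we may apply Lemma~\ref{lem:almost}.
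It gives a rainbow-$K_r$-tiling of $G[V']$ whose set $U$ of uncovered vertices has size at most $\phi|V_1|$.
Since $r\mid|U|$, the graph $G[A\cup U]$ has a perfect rainbow-$K_r$-tiling.
This completes the tiling of~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $\eps<1/\nu_r$.
Let $1/n\ll1/s'\ll\phi\ll\eta\ll1/s\ll\eps,1/r$, and let $F$ be the conflict digraph of~$G$.
Choose $S$ as in Claim~\ref{clm:sample}, with $V_1=V(G)$.
By Hoeffding's inequality, with probability at least $1-1/m$ the digraph $F[S]$ is $\Delta$-bounded for $\Delta=\lfloor(m-2)/\nu_r\rfloor$.
In that case $F[S]$ has a perfect fractional $r$-tiling, by Lemma~\ref{lem:linear}.
Also, as $\nu_r-2\ge2(r-1)$, Corollary~\ref{cor:turan}\ref{it:indep} gives an independent $(r-1)$-set in $S\setminus(Y\cup N^+(Y))$.
The count in the previous proof now applies to every pair~$Y$, and shows that $G$ is $(1,\eta)$-closed.
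We finish with Lemmas~\ref{lem:absorb} and~\ref{lem:almost} as before.
\end{proof}

\section{Remarks}\label{sec:remarks}

When $h=1$, the proof of Lemma~\ref{lem:hubs} uses neither that $v$ is a hub nor that $r$ is large.
So for every $r\ge4$ and large~$n$, the bound~\eqref{eq:exact} is exactly the threshold for every vertex to lie in a rainbow~$K_r$.
We expect the same bound to give a perfect tiling, but we have proved this only for large~$r$.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $r_0=4$.
\end{conjecture}

This cannot extend to $r=3$, where the construction in~\cite{LW} shows that colour degree about $5n/7$ is needed.
Our results do not address Conjecture~\ref{conj:LW} for triangles.
The main obstacle to treating small $r$ is Lemma~\ref{lem:frac}, which relies on the size and weight of a random good set being concentrated.
For $r=4$, Proposition~\ref{prop:lower} and Theorem~\ref{thm:all} place the threshold between $(4/5-o(1))n$ and $(9/10+o(1))n$.

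Theorem~\ref{thm:nohub} shows that the threshold drops when hubs are excluded, and it would be interesting to know by how much.

\begin{question}
What is the supremum of the constants $\gamma$ for which Theorem~\ref{thm:nohub} holds?
\end{question}

\end{document}
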